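\documentclass[twocolumn,amsmath,amssymb,pra]{revtex4-2}

\newcommand{\kF}{k_{\rm F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{Cooper tripling as a many-body phase of one-dimensional fermions\\ with $s$- and $p$-wave interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We locate a tripling phase in the thermodynamic limit of one-dimensional two-component fermions with $s$- and $p$-wave attractions, using neither an inert Fermi sea nor a momentum cutoff.
At the density ratio $2:1$, the gas turns into a liquid of Cooper triples through a Berezinskii-Kosterlitz-Thouless transition at $|a_p|/a_s=15(\sqrt{17}-4)(\kF a_s)^2$, where $a_s>0$ and $a_p<0$ are the scattering lengths.
This boundary follows from the Bethe ansatz and a controlled renormalization-group expansion, and is asymptotically exact for $\kF a_s\to0$.
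An arbitrarily weak $p$-wave attraction thus produces tripling at low enough density.
We also obtain the gap, the correlation exponents, and the boundary at small mass imbalance, and we prove that the zero-range gas collapses at and beyond the $p$-wave resonance.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:I}

Attractive fermions usually order in pairs, but larger units can take over when several attractive channels act together.
Quartets in nuclear matter are a well-known example~\cite{Roepke}, and three-particle analogs of Cooper pairs have been proposed for multicomponent gases~\cite{Niemann,Akagami}.
Ultracold atoms offer a simple setting for this problem.
Feshbach resonances control $s$- and $p$-wave scattering~\cite{Chin}, and tight waveguides convert it into even- and odd-wave contact interactions in one dimension~\cite{Olshanii,Granger}.
Both channels have been observed in a quasi-one-dimensional $^{40}$K gas~\cite{Jackson}.

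Guo and Tajima~\cite{GT} studied two components $a$ and $b$ in one dimension, with an $s$-wave attraction between $a$ and $b$ and a $p$-wave attraction among the $a$ atoms.
They added two or three particles to an inert, balanced Fermi sea, and found that an $aab$ Cooper triple has a lower energy than either pair when both attractions are moderately strong.
Guo extended this comparison to unequal masses~\cite{Guo25}, and recently to moving trimers and $aabb$ quartets, which change the ordering of the clusters considerably~\cite{Guo26}.
These results depend on a momentum cutoff.
Moreover, as Ref.~\cite{Guo26} points out, they describe individual clusters and do not give a thermodynamic phase diagram.
Whether the model has a tripling phase, and where, has remained open.

On the many-body side, Burovski, Orso, and Jolicoeur~\cite{Burovski} showed by bosonization that a mixture with density ratio $2:1$ can lock into a liquid of three-particle composites.
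This liquid was found numerically in the attractive Hubbard chain with unequal hoppings~\cite{Burovski,Orso,Roux}.
We use the form of the low-energy theory established in these works.
However, we know of no analytic expression for the transition in terms of the microscopic couplings of an attractive Fermi mixture.
The obstacle is that the locking term is strongly irrelevant in the free gas, so that a weak-coupling expansion cannot reach the transition.

In this paper, we expand instead around the exactly solvable gas with only the $s$-wave attraction.
Its ground state contains $ab$ dimers and unpaired $a$ atoms, and the locking term becomes marginal at low density.
A weak $p$-wave attraction then causes a Cooper instability between atoms and dimers.
We compute all couplings that govern this instability, and obtain the phase boundary and the gap in closed form.
The tripling phase found in this way lies at negative $p$-wave scattering length and requires a density imbalance.
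For positive $p$-wave scattering length, where Ref.~\cite{GT} reports the onset of tripling, we show that the zero-range gas has no thermodynamic limit.

The rest of the paper is arranged as follows.
In Sec.~\ref{sec:II}, we define the model, determine when it is stable, and derive its low-energy theory.
Section~\ref{sec:III} gives the phase boundary and the properties of the tripling phase.
We summarize in Sec.~\ref{sec:IV}.
We set $\hbar=1$ and work at zero temperature.

\section{Theoretical Framework}\label{sec:II}

We consider $N_a$ fermions of mass $m$ at positions $x_i$ and $N_b$ fermions of mass $m_b$ at positions $y_l$, with densities $n_a$ and $n_b$.
The Hamiltonian is
\begin{align}\label{H}
H=-\sum_i\frac{\partial_{x_i}^2}{2m}-\sum_l\frac{\partial_{y_l}^2}{2m_b}+U_s\sum_{i,l}\delta(x_i-y_l),
\end{align}
where $U_s=-2/(ma_s)$ and $a_s>0$.
The zero-range $p$-wave interaction is the boundary condition
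\begin{align}\label{bc}
\Psi=-a_p\,\partial_{ij}\Psi\qquad(x_i-x_j\to0^+),
\end{align}
with $\partial_{ij}=(\partial_{x_i}-\partial_{x_j})/2$.
The lengths $a_s$ and $a_p$ are those of Ref.~\cite{GT}, and a weak $p$-wave attraction corresponds to a small negative $a_p$.
We allow for a mass imbalance $\epsilon=m/m_b-1$, which vanishes in Ref.~\cite{GT}.

Multiplying $\Psi$ by $\prod_{i<j}{\rm sgn}(x_i-x_j)$ turns the $a$ atoms into bosons with the interaction~\cite{Cheon,Girardeau}
\begin{align}\label{dual}
G\sum_{i<j}\delta(x_i-x_j),\qquad G=-\frac{2}{ma_p}.
\end{align}
This bosonic form defines the model for any particle number.
The three-body counterterm that a momentum-cutoff formulation needs in order to reproduce it~\cite{Sekino} does not appear.

We first determine when the model has a thermodynamic limit.
Let $U=|U_s|$, and let $E$ be the ground-state energy at fixed nonzero densities.

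For $1/a_p\ge0$ we have $G\le0$.
Place all bosons in the lowest hard-wall orbital of an interval of length $\ell$, and place $M=\lfloor N_a^{1/3}\rfloor$ of the $b$ atoms in the lowest $M$ orbitals of that interval.
The other $b$ atoms fill a Fermi sea outside, at a cost $O(N_b)$.
The overlap integral of the densities of any two orbitals is at least $1/\ell$, so that
\begin{align}
E\le \frac{CN_a}{\ell^2}-\frac{UN_aM}{\ell}+O(N_b),
\end{align}
with $C=\pi^2(1/m+1/m_b)/2$.
The choice $\ell=2C/(UM)$ gives
\begin{align}\label{collapse}
E\le-\frac{U^2}{4C}N_a\lfloor N_a^{1/3}\rfloor^2+O(N_b)\qquad(1/a_p\ge0).
\end{align}
The energy per particle therefore diverges to $-\infty$.

For $a_p<0$ we have $G>0$, and we use the cell method of Dyson and Lenard~\cite{Dyson}.
Divide the system into cells of length $\ell$ with Neumann conditions, which can only lower the energy, and consider a cell with $j\ge1$ bosons.
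Any function $\psi$ on the cell obeys $|\psi(x)|^2\le\|\psi\|^2/\ell+2\|\psi\|\|\psi'\|$.
Hence, for fixed $x$,
\begin{align}
-\frac{\partial_y^2}{2m_bj}-U\delta(y-x)\ge-\frac{U}{\ell}-2m_bU^2j.
\end{align}
The left side is a rank-one perturbation of a nonnegative operator and has at most one negative eigenvalue.
By the Pauli principle, the same bound holds for its sum over all $b$ atoms in the cell.
Summing over the boson positions $x$, the kinetic energy of the $b$ atoms and the attraction together are at least $-jU/\ell-2m_bU^2j^2$.

The boson repulsion compensates the $j^2$ term.
Two bosons in a Neumann interval of length $r$ have the ground-state energy $e(r)=(G/r)[1+O(mGr)]$, so $e(r)\ge G/(2r)$ for $r$ below some $r_0>0$.
If the interval holds $i\ge2$ bosons, sharing the kinetic energy among the pairs gives an energy of at least $ie(r)/2$.
For $j\ge2$, cut the cell into $\lfloor j/2\rfloor$ equal subcells.
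At least $j/2$ bosons then share a subcell with another one.
For $\ell\le r_0$, the boson energy of the cell is thus at least $Gj(j-1)/(16\ell)$.
Choosing also $\ell\le G/(32m_bU^2)$ and adding up the cells, we find
\begin{align}\label{stable}
E\ge-\left(\frac{U}{\ell}+2m_bU^2\right)N_a\qquad(a_p<0).
\end{align}
The gas is stable, and we take $a_p\le0$ from now on.

At $a_p=\epsilon=0$, Eq.~\eqref{H} is the Gaudin-Yang model~\cite{Gaudin,Yang,Guan}.
For $n_a>n_b$, its ground state has a Fermi sea of dimers (label $d$) with density $n_d=n_b$ and a Fermi sea of unpaired $a$ atoms (label $u$) with density $n_u=n_a-n_b$.
Collisions conserve the set of rapidities, so atoms and dimers pass through each other without reflection.
The two Fermi momenta coincide when
\begin{align}\label{comm}
n_a=2n_b,\qquad \kF\equiv\pi n_b=\pi n_u=\pi n_d.
\end{align}
An atom and a dimer can then exchange their Fermi points without violating momentum conservation.
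We need the amplitude of this backscattering process and its scaling dimension.

At low density, the amplitude follows from the three-body problem.
Set $m=a_s=1$ for the moment, and let $r_i=x_i-y$.
At $a_p=\epsilon=0$ and zero total momentum,
\begin{align}
H_3=-\partial_{r_1}^2-\partial_{r_2}^2-\partial_{r_1}\partial_{r_2}-2\delta(r_1)-2\delta(r_2).
\end{align}
Introduce the normalized dimer wave function $\eta(r)=e^{-|r|}$, of energy $-1$, and $\zeta(r)={\rm sgn}(r)(1-e^{-|r|})$.
They satisfy $\zeta'=\eta$, $\zeta(0)=0$, and $-\eta''-2\delta(r)\eta=-\eta$.
These relations show directly that
\begin{align}\label{chi}
\chi=\zeta(r_1)\eta(r_2)-\eta(r_1)\zeta(r_2)
\end{align}
solves $H_3\chi=-\chi$.
This is the known threshold solution~\cite{McGuire,Kartavtsev}, written as a determinant in the frame of the $b$ atom~\cite{Edwards}.
In the bosonic picture, it tends to $\eta$ with the same coefficient on both sides of the dimer.
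The atom and the dimer therefore move freely at low momenta.
On a ring of length $L\gg1$, the squared norm of $\chi$ is $2L+O(1)$.

To first order in $a_p$, Eq.~\eqref{bc} shifts the energy by $2a_p\langle\delta(x_1-x_2)|\partial_{12}\Psi|^2\rangle$, where $\Psi$ is the normalized unperturbed state and the brackets denote integration.
At $r_1=r_2$ we have $\partial_{12}\chi=\zeta'\eta-\zeta\eta'=\eta$, so the shift is
\begin{align}
\frac{2a_p}{2L}\int dr\,\eta^2=\frac{a_p}{L}.
\end{align}
The mass imbalance adds $\epsilon p_y^2/2$ to $H_3$, with $p_y=i(\partial_{r_1}+\partial_{r_2})$.
For the determinant~\eqref{chi}, up to $O(L^{-2})$,
\begin{align}
\langle p_y^2\rangle&=\int\eta'^2+\frac1L\left[\int\zeta'^2-2\left(\int\eta\zeta'\right)^2\right]\nonumber\\
&=1-\frac1L.
\end{align}
The first term only shifts the dimer energy.
The total interaction energy is thus $g/L$, where, with units restored,
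\begin{align}\label{g}
g=\frac{\Gamma}{ma_s},\qquad\Gamma=\frac{a_p}{a_s}-\frac{\epsilon}{2}.
\end{align}
The scattering states of relative momenta $\pm k$ both tend to $\chi$ as $k\to0$.
The first-order forward and backward amplitudes therefore both equal $g$, up to relative corrections $O(ka_s)$.
In other words, the perturbation acts as a contact potential of strength $g$ between an atom and a dimer.

We turn to the scaling dimension $\D_0$ of the backscattering operator in the Gaudin-Yang gas.
Define the convolution
\begin{align}
(Af)(k)=\frac{a_s}{\pi}\int_{-\infty}^{\infty}dq\,\frac{f(q)}{1+a_s^2(k-q)^2},
\end{align}
which obeys $A1=1$.
Let $P_Q$ and $P_B$ restrict a function to $[-Q,Q]$ and $[-B,B]$, the occupied ranges of atom and dimer rapidities.
The rapidity densities satisfy~\cite{Guan}
\begin{align}
\rho_u&=\frac{1}{2\pi}-AP_B\rho_d,\label{rhou}\\
\rho_d&=\frac1\pi-AP_Q\rho_u-A^2P_B\rho_d,\label{rhod}
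\end{align}
with $n_u=\int P_Q\rho_u$ and $n_d=\int P_B\rho_d$.
Outside the occupied ranges, these functions are the densities of vacancies, so both are nonnegative everywhere.

We use the following standard result of the dressed-charge formalism~\cite{Frahm,Zhao}.
Consider the operator that moves $J_u$ atoms and $J_d$ dimers from their left to their right Fermi points.
Its dimension is $f_u(Q)^2+f_d(B)^2$, where $f_{u,d}$ solve Eqs.~\eqref{rhou} and \eqref{rhod} with the constant terms replaced by $J_{u,d}$.
Backscattering has $(J_u,J_d)=(1,-1)$.
With $f=f_u$ and $h=-f_d$, we obtain
\begin{align}
f&=1+AP_Bh,\label{f}\\
h&=1+AP_Qf-A^2P_Bh,\label{h}\\
\D_0&=f(Q)^2+h(B)^2.
\end{align}

For $\kF a_s\ll1$, the Fermi points are $Q\simeq\kF$ and $B\simeq\kF/2$, and the kernels of $A$ and $A^2$ reduce to $a_s/\pi$ and $a_s/(2\pi)$.
One iteration gives $f\simeq1+\kF a_s/\pi$ and $h\simeq1+3\kF a_s/(2\pi)$, so that
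\begin{align}\label{D0}
\D_0=2+\frac{5}{\pi}\kF a_s+O(\kF^2a_s^2).
\end{align}
In the opposite limit $\kF a_s\to\infty$, one has $f(Q)\to1$ and $h(B)\to2$.
This reproduces the value $\D_0=5$ of free fermions~\cite{Burovski}.

In between, the operator is always irrelevant:
\begin{align}\label{bound}
\D_0\ge2+\frac{2}{\pi}\arctan(2\kF a_s).
\end{align}
To prove this, we first insert Eq.~\eqref{rhou} into Eq.~\eqref{rhod} and find $\rho_d=1/(2\pi)+A(1-P_Q)\rho_u$.
Thus $\rho_u\le1/(2\pi)\le\rho_d$, which implies $B\le\kF\le Q$.
Next, eliminating $f$ from Eq.~\eqref{h} gives
\begin{align}
h=1+s-Wh,\qquad W=A(1-P_Q)AP_B,
\end{align}
where $s=AP_Q1$ lies between $0$ and $1$.
The operator $W$ preserves positivity.
Since $(AP_B1)(k)\le1/2$ for $|k|\ge B$, it satisfies $W1\le(1-s)/2$, and hence $W(1+s)\le1-s$.
It follows that
\begin{align}
h=\sum_{j\ge0}W^{2j}\left[(1+s)-W(1+s)\right]\ge0.
\end{align}
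The even function $F=AP_Bh$ is then nonnegative and decreases for $k\ge B$, so $Wh=A(1-P_Q)F\le F(Q)$.
With $f(Q)=1+F(Q)$, we arrive at $f(Q)+h(B)\ge2+s(B)$, and therefore $\D_0\ge[2+s(B)]^2/2\ge2+2s(B)$.
Finally,
\begin{align}
\pi s(B)&=\arctan[(Q+B)a_s]+\arctan[(Q-B)a_s]\nonumber\\
&\ge\arctan(2\kF a_s),
\end{align}
which proves Eq.~\eqref{bound}.

We now combine these ingredients for $\kF a_s\ll1$.
To leading order, the atoms and the dimers are two gases of impenetrable particles with Fermi velocities
\begin{align}\label{v}
v_u=\frac{\kF}{m},\qquad v_d=\frac{\kF}{2m}.
\end{align}
We write $V=v_u+v_d$.
In bosonized form~\cite{Giamarchi}, the density fluctuations are $-\partial_x\phi_{u,d}/\pi$, and the Euclidean Lagrangian density is
\begin{align}\label{L}
\mathcal{L}=&\sum_{\alpha=u,d}\frac{1}{2\pi}\left[\frac{(\partial_\tau\phi_\alpha)^2}{v_\alpha}+v_\alpha(\partial_x\phi_\alpha)^2\right]+\mathcal{L}'\nonumber\\
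&+\frac{g}{\pi^2}\partial_x\phi_u\partial_x\phi_d+\frac{2g_1}{(2\pi\xi)^2}\cos2\Phi.
\end{align}
Here $\Phi=\phi_u-\phi_d$, the length $\xi$ is of order $1/\kF$, and the backscattering amplitude $g_1$ starts at the value $g$.
The quadratic term $\mathcal{L}'$ contains the Gaudin-Yang interactions.
It is of relative order $\kF a_s$, and its only effect at our accuracy is to raise the dimension of the cosine from $2$ to $\D_0$.
All other nonoscillating terms that conserve $N_a$ and $N_b$ have dimension $3$ or more.

The free propagator of $\Phi$ is $\G=\G_u+\G_d$, with $\G_\alpha(q,\omega)=\pi v_\alpha/(\omega^2+v_\alpha^2q^2)$.
The dimension of the cosine is the coefficient of the logarithm in $2\langle\Phi^2\rangle$, namely $\D=\pi^{-2}\int d\omega\,\G(1,\omega)$.
Forward scattering changes $\G$ by $2gq^2\G_u\G_d/\pi^2$.
Since $\int d\omega\,\G_u\G_d=\pi^3/V$ at $q=1$, the initial dimension is
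\begin{align}\label{Dinit}
\D=\D_0+\frac{2g}{\pi V}.
\end{align}

Let $l$ be the logarithm of the running length scale, so that $dg_1/dl=(2-\D)g_1$.
The flow of $\D$ comes from second order in the cosine.
Expanding the product of two cosines at separation $(x,\tau)$ adds to $\mathcal{L}$ the term
\begin{align}
&2g_1^2\int_{\rm shell}\frac{dx\,d\tau}{(2\pi)^4}\,
\frac{(x\partial_x\Phi+\tau\partial_\tau\Phi)^2}{(x^2+v_u^2\tau^2)(x^2+v_d^2\tau^2)}\nonumber\\
&\qquad=\frac{g_1^2\,dl}{4\pi^3V}\left[(\partial_x\Phi)^2+\frac{(\partial_\tau\Phi)^2}{v_uv_d}\right],
\end{align}
where the shell has logarithmic width $dl$ in $|\tau|$.
This changes $\G$ by $-\G^2[q^2+\omega^2/(v_uv_d)]\,g_1^2dl/(2\pi^3V)$.
At $q=1$,
\begin{align}
\int d\omega\,\G^2\left(1+\frac{\omega^2}{v_uv_d}\right)=\pi^3\left(\frac{V}{v_uv_d}+\frac4V\right).
\end{align}
In terms of
\begin{align}\label{ydef}
y_z=2-\D,\qquad y_\perp^2=\frac{g_1^2}{2\pi^2}\left(\frac{1}{v_uv_d}+\frac{4}{V^2}\right),
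\end{align}
the flow therefore takes the Berezinskii-Kosterlitz-Thouless (BKT) form
\begin{align}\label{flow}
\frac{dy_z}{dl}=y_\perp^2,\qquad\frac{dy_\perp}{dl}=y_zy_\perp.
\end{align}
This one-loop flow for unequal velocities is known~\cite{Penc,CHG}.
What the microscopic calculation adds is its initial condition.
From Eqs.~\eqref{g}, \eqref{D0}, \eqref{v}, \eqref{Dinit}, and \eqref{ydef},
\begin{align}\label{init}
y_z(0)=\frac{5z}{\pi}(4\gamma-1),\qquad y_\perp(0)=\frac{5z}{\pi}\sqrt{17}\,|\gamma|,
\end{align}
where
\begin{align}
z=\kF a_s,\qquad\gamma=-\frac{\Gamma}{15z^2}.
\end{align}

We close this section with the accuracy of these results.
Let $z\to0$ with $a_p/a_s$ and $\epsilon$ of order $z^2$, so that both couplings in Eq.~\eqref{init} are $O(z)$.
The next term of $\D_0$, the momentum dependence of $g$, collisions involving a third atom or dimer, and higher orders in the couplings all give relative corrections $O(z)$.
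Terms of second order in $a_p/a_s$ and $\epsilon$ change $g$ by a relative amount $O(z^2)$.
The changes of the atom-atom and dimer-dimer scattering lengths shift $\D$ only by $O(z^3)$.
The expansion is thus controlled by $z$.
Equations~\eqref{collapse} and \eqref{stable} are rigorous, and so is Eq.~\eqref{bound} given the Bethe-ansatz description.
The phase diagram below rests in addition on Luttinger-liquid theory and the perturbative renormalization group, and we do not claim it as a mathematical theorem.

\section{Results and discussion}\label{sec:III}

The flow~\eqref{flow} conserves
\begin{align}
I=y_\perp^2-y_z^2=\left(\frac{5z}{\pi}\right)^2(\gamma^2+8\gamma-1).
\end{align}
Equation~\eqref{init} always gives $y_z(0)<y_\perp(0)$.
For $I\le0$, we then have $y_z\le-y_\perp$, and the backscattering flows to zero.
Both modes stay gapless, and the ground state is the partially paired $s$-wave liquid of the Gaudin-Yang model.
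For $I>0$, the backscattering grows, $\Phi$ is pinned, and atoms and dimers lock into triples.
The transitions lie at $\gamma=-4\pm\sqrt{17}$.

For the equal-mass Hamiltonian at $n_a=2n_b$, the tripling phase therefore sets in at
\begin{align}\label{main}
\boxed{\ \frac{|a_p|}{a_s}=15\left(\sqrt{17}-4\right)(\kF a_s)^2\,[1+O(\kF a_s)]\ }
\end{align}
with $a_p<0$.
This is our main result.
The coefficient is about $1.85$, and no cutoff or three-body parameter enters.
In the coupling plane of Ref.~\cite{GT}, the boundary reads $1/(\kF a_p)\simeq-0.54/(\kF a_s)^3$.
Any $p$-wave attraction, however weak, thus produces tripling once the density is low enough.
Conversely, Eq.~\eqref{bound} shows that an infinitesimal $p$-wave attraction is insufficient at any fixed density, including densities beyond the range of Eq.~\eqref{main}.

The gap $\Delta$ is set by the scale at which the couplings become large.
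The solution of $dy_z/dl=y_z^2+I$ diverges at $l=\arccos[y_z(0)/y_\perp(0)]/\sqrt{I}$.
To leading order in $1/z$, with $E_{\rm F}=\kF^2/(2m)$,
\begin{align}\label{gap}
\ln\frac{E_{\rm F}}{\Delta}\simeq\frac{\pi}{5z}\,
\frac{\arccos\left[(4\gamma-1)/(\sqrt{17}|\gamma|)\right]}{\sqrt{\gamma^2+8\gamma-1}}.
\end{align}
The gap vanishes with the essential singularity of a BKT transition.
The couplings remain weak as long as $|\Gamma|\ll z$.
For equal masses and $z^2\ll|a_p|/a_s\ll z$, Eq.~\eqref{gap} reduces to
\begin{align}\label{bcs}
\ln\frac{E_{\rm F}}{\Delta}\simeq3\pi\arctan\left(\frac14\right)\frac{\kF a_s^2}{|a_p|}.
\end{align}
This has the form of a Cooper instability, with an atom and a dimer as the two partners.

The pinned phase is the composite liquid of Ref.~\cite{Burovski}.
An operator that adds $p$ atoms of type $a$ and $q$ atoms of type $b$ changes $N_u-N_d$ by $p-2q$.
Unless $p=2q$, it creates kinks in $\Phi$ and its correlations decay exponentially.
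This applies to single atoms, to $s$-wave pairs, and to $p$-wave pairs.
The triple $T=\psi_a(\partial_x\psi_a)\psi_b$, built from the fermion fields $\psi_{a,b}$, is the smallest cluster that can be added without paying the gap.
Because the kinks are gapped, $n_a=2n_b$ holds over a finite range of chemical potentials, and a trapped gas should show a plateau in $n_a/n_b$.

The remaining gapless mode is obtained by setting $\phi_u=\phi_d$ in Eq.~\eqref{L}.
At leading order, its velocity and Luttinger parameter are
\begin{align}
v_T=\sqrt{v_uv_d}=\frac{\kF}{\sqrt2\,m},\qquad K_T=\frac{\sqrt{v_uv_d}}{V}=\frac{\sqrt2}{3}.
\end{align}
They satisfy $v_TK_T=\kF/(3m)$, as Galilean invariance requires for particles of mass $3m$.
Since $T$ is a fermion, its correlations at long distance are
\begin{align}
\langle T^\dag(x)T(0)\rangle\propto\frac{\sin\kF|x|}{|x|^{\nu}},
\end{align}
with $\nu=(K_T+K_T^{-1})/2=11/(6\sqrt2)$.
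The $2\kF$ part of the density correlations decays more slowly, with the exponent $2K_T=2\sqrt2/3$.

It is instructive to compare with the vacuum.
For $g<0$, the contact potential~\eqref{g} with reduced mass $2m/3$ binds a trimer of size $\sim a_s/|\Gamma|$.
Its energy lies below the dimer energy by
\begin{align}
\frac{\Gamma^2}{3ma_s^2}\qquad(|\Gamma|\ll1).
\end{align}
The trimer exists for every small $\Gamma<0$, while the tripling phase requires $|\Gamma|\gtrsim z^2$.
Few-body binding is thus not a sufficient criterion for the phase.
The trimer becomes smaller than the interparticle distance only at $|\Gamma|\sim z$, so the triples overlap strongly throughout the range of Eq.~\eqref{gap}.
We expect a crossover to a gas of separate trimers beyond this point, but our expansion does not reach it.

The same calculation covers a small mass imbalance.
At $a_p=0$, the root $\gamma=\sqrt{17}-4$ gives tripling for
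\begin{align}\label{mass}
\frac{m}{m_b}-1>30\left(\sqrt{17}-4\right)(\kF a_s)^2.
\end{align}
This is the low-density boundary, in the continuum, of the trimer liquid found numerically in Refs.~\cite{Burovski,Orso,Roux}.
When both perturbations are present, they act only through their combination $\Gamma$ in Eq.~\eqref{g}.

The other root gives a second gapped phase when the $b$ atoms are heavier,
\begin{align}\label{mass2}
\frac{m_b}{m}-1>30\left(\sqrt{17}+4\right)(\kF a_s)^2.
\end{align}
Here $g$ is repulsive, and the gap opens because the two Fermi velocities differ, by the mechanism of Ref.~\cite{CHG}.
Atoms and dimers alternate along the line, and the triple is again the smallest gapless cluster.
There is no trimer in the vacuum in this case, so few-body binding is not necessary for the phase either.

We finally return to the balanced gas of Ref.~\cite{GT}.
At $1/(\kF a_s)=3$, the triple was found there to prevail for $1/(\kF a_p)\gtrsim0.6$.
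By Eq.~\eqref{collapse}, the zero-range gas collapses at these couplings.
Cluster energies in this region can describe metastable states or effects of a finite interaction range, but not a ground-state phase of the zero-range model.
For $a_p<0$, the locking term carries the momentum $2\pi(n_a-2n_b)$, so a homogeneous balanced gas cannot form the phase described above.

When both attractions are weak, the balanced gas is governed by Eq.~\eqref{flow} with $a$ and $b$ in place of $u$ and $d$, equal velocities, and $g=U_s$.
The bosons of Eq.~\eqref{dual} have the Luttinger parameter $1+2\kF|a_p|/\pi$, so that $y_\perp=2/(\pi\kF a_s)$ and $y_z=y_\perp-2\kF|a_p|/\pi$.
The $s$-wave pairing gap then survives for $\kF|a_p|<2/(\kF a_s)$, and both modes are gapless beyond this line.
This is the Bose-Fermi pairing transition of Cazalilla and Ho~\cite{CH}, expressed in the present parameters.
No tripling occurs on either side of it.

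\section{Summary and perspectives}\label{sec:IV}

We have studied one-dimensional fermions with $s$- and $p$-wave attractions as a many-body system with zero-range interactions.
The gas is stable for $a_p<0$ and collapses for $1/a_p\ge0$.
On the stable side, it has a tripling phase at the density ratio $2:1$, which arises from a Cooper instability between dimers and unpaired atoms.
The boundary~\eqref{main} and the gap exponent~\eqref{gap} are asymptotically exact at low density and depend only on the density and the two scattering lengths.
A small mass imbalance leads to the boundaries~\eqref{mass} and \eqref{mass2}.

Our expansion does not locate the boundary at $\kF a_s\sim1$.
Nor does it exclude a mixture of trimers and free $b$ atoms in the balanced gas at intermediate couplings.
Both questions are suited to the density-matrix renormalization group, for which Eq.~\eqref{main} provides a parameter-free benchmark.

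Larger clusters are another direction.
Equation~\eqref{g} reduces the dilute gas to a mixture of impenetrable particles with mass ratio $2$.
According to the few-body calculations of Ref.~\cite{Tononi}, one light particle binds up to three heavy fermions at this mass ratio.
We therefore expect a weak $p$-wave attraction to bind also the five- and seven-atom clusters $a^3b^2$ and $a^4b^3$, which may form liquids of their own at the density ratios $3:2$ and $4:3$.

\end{document}
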